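# The image of the Hodge homomorphism and its overgroups, in every degree and characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kramer and Stroppel use the Hodge operator of a hermitian space $(V,h)$ of dimension $2\ell$ to map $\mathrm{SU}(V,h)$ into a unitary group over a quaternion algebra. For $\ell=2$, Witt index one and characteristic not two, they show that the image is the elementary subgroup. We extend this theorem to all $\ell\ge2$ and all isotropic hermitian forms over all infinite fields. The image and any different conjugate of it generate the elementary subgroup, which in characteristic two must be taken with respect to a quadratic refinement. More generally, we describe all overgroups of any exterior power of $\mathrm{SU}(V,h)$ in the general linear group.

## 1. Introduction

Throughout, $k$ is an **infinite** field of arbitrary characteristic, $F/k$ is a separable quadratic extension, and $(V,h)$ is a non-degenerate **isotropic** hermitian space of dimension $n$ over $F$. Fix $2\le\ell\le n/2$ and put
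$$W=\Lambda^\ell V,\qquad N=\tbinom n\ell,\qquad \eta=\Lambda^\ell,\qquad E=\eta(\mathrm{SU}(V,h)).$$
We write ${}^xy=xyx^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$. For a semisimple $k$-group $G$, the group $G(k)^+$ is generated by the $k$-points of the unipotent radicals of its parabolic $k$-subgroups.

If $n=2\ell$, a choice of isomorphism $\Lambda^nV\cong F$ gives the bilinear form $\mathrm{Pf}(x,y)=x\wedge y$ on $W$. The Hodge operator $J$ is defined by $\mathrm{Pf}(Jx,y)=\Lambda^\ell h(x,y)$. It is semilinear, commutes with $E$, and satisfies $J^2\in k^\times$. It makes $W$ a module over a quaternion algebra $K=F\oplus jF$, with the hermitian form $g=\Lambda^\ell h+(-1)^\ell j\,\mathrm{Pf}$. Thus $E\le \mathrm U(W,g)$; see [KS, 2.11].

### Previous results

Kramer and Stroppel [KS, Theorem 7.4] prove that $E=\mathrm{EU}(W,g)$, the group generated by the Eichler transformations, if $\ell=2$, $\operatorname{char}k\ne2$ and $K$ is a division algebra. The case $\ell=2$ is the isomorphism $A_3=D_3$, which is understood over all fields [KMRT, §15].

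For $\ell\ge3$ equality fails for dimension reasons, and the problem is to determine what lies between $E$ and the ambient group. The results I know of concern the split analogue $\Lambda^\ell\mathrm{SL}_n$.

- Over algebraically closed fields, the connected algebraic overgroups are known from Dynkin [Dy] and Seitz [S].
- Cooperstein [C] treated exterior squares over finite fields. Lubkov [L] states a description for exterior squares over commutative rings.
- Lubkov and Nekrasov [LN1, LN2] formulate the expected description for general $\ell$ over commutative rings. They compute levels (for $n\ge3\ell$ and $2$ invertible) and normalizers. The extraction of transvections from an arbitrary overgroup is left open there.

### New results

Let $n=2\ell$, and let $\ell$ be even or $\operatorname{char}k=2$. In the usual basis $(e_S)$ of $W$, put
$$q\Big(\sum x_Se_S\Big)=\sum_{S\ni1}\mathrm{Pf}(e_S,e_{S^c})\,x_Sx_{S^c}.$$
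This quadratic form has polar form $\mathrm{Pf}$ and is $\mathrm{SL}(V)$-invariant (see §4). We write $\mathrm{SO}(W,q)$ for the identity component of its orthogonal group.

Let $\mathcal L$ be the following list of algebraic $F$-groups:

- the image $L_0$ of $\mathrm{SL}(V)$, and $\mathrm{SL}(W)$;
- $\mathrm{SO}(W,q)$, if $n=2\ell$ and either $\ell$ is even or $\operatorname{char}k=2$;
- $\mathrm{Sp}(W,\mathrm{Pf})$, if $n=2\ell$ and either $\ell$ is odd or $\operatorname{char}k=2$.

For $L\in\mathcal L$ put $L^u=R_{F/k}L\cap \mathrm U(W,\Lambda^\ell h)$, where $R_{F/k}$ is Weil restriction. This is a $k$-form of $L$ (see §4). Let $\mathcal G$ be the list of $k$-groups
$$R_{F/k}L\ \text{ and }\ L^u\quad(L\in\mathcal L),\qquad\text{together with }\ \mathrm{SL}_K(W)\ \text{ if } n=2\ell .$$
Here $\mathrm{SL}_K(W)$ is the centralizer of $J$ in $R_{F/k}\mathrm{SL}(W)$. The smallest member of $\mathcal G$ is $H=L_0^u$, the Zariski closure of $E$.

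For $n=2\ell$, put $G_0=\mathrm{SO}(W,q)^u$ if $q$ is defined, and $G_0=\mathrm{Sp}(W,\mathrm{Pf})^u$ otherwise. Put
$$\Omega=G_0(k)^+\le \mathrm U(W,g).$$
If $\operatorname{char}k\neq2$, then $G_0$ is the identity component of $\mathrm U(W,g)$. If moreover $K$ is a division algebra, then $\Omega=\mathrm{EU}(W,g)$.

**Theorem A.** *Let $n=2\ell\ge4$.*

1. *$E\le\Omega$, with equality if and only if $\ell=2$.*
2. *Every group of $K$-semilinear bijections of $W$ that contains $E$ either normalizes $E$ or contains $\Omega$.*
3. *An element $\gamma\in \mathrm{GL}_K(W)$ normalizes $E$ if and only if it preserves the set of decomposable vectors. If it does not, then $\langle E,{}^\gamma E\rangle\supseteq\Omega$, with equality when $\gamma\in G_0(k)$.*
4. *For $\ell\ge3$, the stabilizer in $\Omega$ of the set of decomposable vectors is a maximal subgroup of $\Omega$. It is the only maximal subgroup containing $E$.*

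Part 1 is classical and includes the theorem of Kramer and Stroppel. Parts 2–4 extend that theorem to all degrees. They follow from a classification.

**Theorem B.** *Let $2\le\ell\le n/2$ and $E\le\Gamma\le\mathrm{GL}_F(W)$. Let $\Delta$ be the normal closure of $E$ in $\Gamma$, and let $G$ be the Zariski closure of $\Delta$ over $k$. Then $G\in\mathcal G$ and*
$$\Delta=G(k)^+,$$
*except possibly when $k$ is imperfect of characteristic $2$ and $G$ is $R_{F/k}\mathrm{Sp}(W,\mathrm{Pf})$ or $\mathrm{Sp}(W,\mathrm{Pf})^u$. In that case let $G'$ be $R_{F/k}\mathrm{SO}(W,q)$ or $\mathrm{SO}(W,q)^u$, respectively. Then*
$$\Delta=\langle G'(k)^+,\,1+\mathfrak d\rangle\le G(k)^+$$
*for a $k^2$-subspace $\mathfrak d$ of the weight space $\mathfrak g_2\subset\operatorname{Lie}G$ specified in §5.*

So there are exactly four possibilities for $\Delta$ if $n\ne2\ell$, and exactly seven if $n=2\ell\ge6$ and $\operatorname{char}k\ne2$. Witt index one suffices throughout. The main tool is the following theorem.

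**Theorem C.** *Let $M$ be a finite-dimensional $k$-space and $G\le\mathrm{GL}(M)$ a connected semisimple almost $k$-simple group. If $k$ is imperfect of characteristic $2$, assume that $G$ is simply laced. Let $\Delta\le G(k)$ be a Zariski-dense subgroup that contains $1+kX$ for some $X\neq0$ with $X^2=0$. Then $\Delta\supseteq G(k)^+$.*

It also settles the problem of [LN1] over infinite fields.

**Corollary D.** *Let $2\le \ell<n/2$. A subgroup of $\mathrm{GL}_N(k)$ containing $\Lambda^\ell(\mathrm{SL}_n(k))$ either normalizes that group or contains $\mathrm{SL}_N(k)$.*

To my knowledge, Theorems A(2–4) and B are new for $n\ge5$, and Corollary D is new for $\ell\geq3$.

Several ingredients have predecessors. Lemma 2.1 is a version, for algebras, of Bashkirov's extension [Ba] of Dickson's lemma to infinite fields. Theorem C overlaps with Timmesfeld's theory of quadratic pairs [Tim], which we do not use; our proof needs no classification and covers $k$-rank one and characteristic two. The use of the big cell to extract unipotent elements from dense subgroups is familiar from arithmetic groups [V].

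### Standard facts

Besides basic structure theory [Bo], we use the following. Let $G$ be isotropic and almost $k$-simple.

- **(F1)** $G(k)^+$ is Zariski dense. It is generated by $U(k)$ and $U^-(k)$, for the unipotent radicals of any two opposite proper parabolic $k$-subgroups. A central $k$-isogeny $G\to G_1$ maps $G(k)^+$ onto $G_1(k)^+$ [BT, §6].
- **(F2)** $G(k)^+$ is perfect, and its proper normal subgroups are central [T].
- **(F3)** $\mathrm{SU}(V,h)$ is generated by transvections [Di, Ch. II]. Hence $E=H(k)^+$ by (F1).

## 2. Two quadratic one-parameter groups

Put $x(a)=\begin{pmatrix}1&a\\0&1\end{pmatrix}$ and $y(a)=\begin{pmatrix}1&0\\a&1\end{pmatrix}$.

**Lemma 2.1.** *Let $A=k[\theta]\neq0$ be a finite-dimensional algebra generated by a unit $\theta$. Then the subgroup $D=\langle x(k),y(k\theta)\rangle$ of $\mathrm{SL}_2(A)$ contains $x(k\theta)$ and $\mathrm{SL}_2(k)$.*

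*Proof.* Let $P_r$ be the affine space of columns $(b,c)^{\mathsf T}\in k[t]^2$ with $\deg b<r$, $\deg c\le r$ and $c(0)=1$. Thus $P_0=\{e_2\}$. The map
$$\mathbb A^2\times P_{r-1}\to P_r,\qquad (s,s',p)\mapsto y(s't)\,x(s)\,p$$
is birational over $k$. Indeed, writing subscripts for coefficients, its inverse is given by two steps of Euclid's algorithm:
$$s'=c_r/b_{r-1},\qquad \tilde c=c-s'tb,\qquad s=b_{r-1}/\tilde c_{r-1},\qquad p=(b-s\tilde c,\ \tilde c)^{\mathsf T}.$$
By induction, every $k$-point of some non-empty open subset of $P_r$ is obtained by applying a word in $x(k)$ and $y(kt)$ to $e_2$.

Let $d=\dim_kA$. Both $1,\dots,\theta^{d-1}$ and $\theta,\dots,\theta^d$ are bases of $A$. So $t\mapsto\theta$ gives an affine isomorphism $P_d\to A^2$. Hence the orbit $De_2$ contains a non-empty Zariski-open subset of the $k$-space $A^2$.

The matrix $\begin{pmatrix}0&1\\ \theta&0\end{pmatrix}$ interchanges $x(s)$ and $y(s\theta)$ by conjugation, and it sends $e_2$ to $e_1$. So $De_1$ also contains a non-empty open subset. Since $k$ is infinite, the two orbits meet.

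Thus $D$ contains an element sending $e_2$ to $e_1$, necessarily of the form $\begin{pmatrix}*&1\\-1&0\end{pmatrix}$. This element conjugates $y(a)$ to $x(-a)$ for every $a\in A$. Therefore $D$ contains $x(k\theta)$ and $y(k)$. ∎

Call non-zero $X,Y\in\operatorname{End}_k(M)$ *opposite* if $X^2=Y^2=0$ and
$$M=\operatorname{im}X\oplus\ker Y=\operatorname{im}Y\oplus\ker X .$$
Then $M=M_1\oplus M_0\oplus M_{-1}$, where
$$M_1=\operatorname{im}X,\qquad M_0=\ker X\cap\ker Y,\qquad M_{-1}=\operatorname{im}Y.$$
Let $\lambda_{X,Y}(t)$ act on $M_i$ as $t^i$. Let $\mathfrak e_i\subset\operatorname{End}_k(M)$ be the subspace on which conjugation by $\lambda_{X,Y}(t)$ is multiplication by $t^i$. We have $X\in\mathfrak e_2$, $Y\in\mathfrak e_{-2}$, and $\mathfrak e_i=0$ for $|i|>2$.

**Lemma 2.2.** *If $X,Y$ are opposite, then $\langle1+kX,1+kY\rangle$ contains $1+kXYX$ and $\lambda_{X,Y}(k^\times)$. It also contains an element $w$ that inverts $\lambda_{X,Y}$ and satisfies ${}^wa=-XaX$ for all $a\in\mathfrak e_{-2}$.*

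*Proof.* The group acts trivially on $M_0$. Identify $M_{-1}$ with $M_1$ by means of $X$, and let $\theta=XY|_{M_1}$, which is invertible. On $M_1\oplus M_{-1}$ we have
$$1+sX=x(s),\qquad 1+sY=y(s\theta),\qquad 1+sXYX=x(s\theta).$$
Apply Lemma 2.1, and take $w=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. ∎

## 3. Zariski-dense subgroups

Let $G\le\mathrm{GL}(M)$ be a connected reductive $k$-group. Let $\Delta\le G(k)$ be Zariski dense, and suppose it contains $1+kX$ and $1+kY$ for an opposite pair $X,Y$.

By Lemma 2.2, $\lambda=\lambda_{X,Y}$ is a cocharacter of $G$. Let $Z$ be its centralizer, and let $U,U^-$ be the unipotent radicals of the two parabolic subgroups it defines. Multiplication is a $k$-isomorphism from $U\times Z\times U^-$ onto an open subset $\mathcal B$ of $G$.

Put $\mathfrak g_i=\operatorname{Lie}(G)\cap\mathfrak e_i$. We have $U\subset1+\mathfrak e_1+\mathfrak e_2$, and the $\mathfrak e_1$-component defines a homomorphism $\pi$ on $U$. Over $\bar k$, choose a maximal torus containing $\lambda$. The coefficient of $s^r$ in a root element $x_\alpha(s)=1+se_\alpha+\cdots$ has $\lambda$-weight $r\langle\alpha,\lambda\rangle$. So $x_\alpha(s)=1+se_\alpha$ if $\langle\alpha,\lambda\rangle=2$, and $\pi(x_\alpha(s))=se_\alpha$ if $\langle\alpha,\lambda\rangle=1$. Hence
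$$1\to1+\mathfrak g_2\to U\xrightarrow{\ \pi\ }\mathfrak g_1\to0$$
is exact on $\bar k$-points. Define
$$\mathfrak d=\{a\in\mathfrak g_2:1+a\in\Delta\}.$$
Let $k_0$ be the additive group generated by the squares in $k$. It equals $k$ if $\operatorname{char}k\neq2$, and it is the subfield $k^2$ otherwise.

**Proposition 3.1.**

1. *$\pi(\Delta\cap U)=\mathfrak g_1$.*
2. *$\mathfrak d$ is a $k_0$-space that spans $\mathfrak g_2$ over $k$.*
3. *$\langle\Delta\cap U,\Delta\cap U^-\rangle$ is normal in $\Delta$.*
4. *Let $G'\le G$ be a simply laced almost $k$-simple $k$-subgroup containing $1+kX$ and $1+kY$. Then $\mathfrak g'_2\subseteq\mathfrak d$.*

*Proof.* (1) Let $\gamma=uzv\in\Delta\cap\mathcal B$, with $u\in U(k)$, $z\in Z(k)$, $v\in U^-(k)$. The elements $u$ arising in this way are Zariski dense in $U$.

The element $v$ commutes with $Y$, the element $u$ commutes with $X$, and ${}^zY$ has the same image and kernel as $Y$. Therefore
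$$(X,{}^\gamma Y)={}^u(X,{}^zY)$$
is an opposite pair with cocharacter ${}^u\lambda$. Since $1+k\,{}^\gamma Y\subset\Delta$, Lemma 2.2 gives
$${}^u\lambda(k^\times)\subset\Delta,\qquad 1+k\,X({}^\gamma Y)X\subset\Delta. \tag{3.1}$$
Thus $[u,\lambda(t)]\in\Delta\cap U$, and its image under $\pi$ is $(1-t)\pi(u)$. The group $\pi(\Delta\cap U)$ is stable under $\lambda(k^\times)$, so it is a $k$-subspace of $\mathfrak g_1$. It contains the dense set of all $\pi(u)$, so it equals $\mathfrak g_1$.

(2) Conjugation by $\lambda(k^\times)$ shows that $\mathfrak d$ is a $k_0$-space. For $\gamma=uzv$ as above, use (1) to write $u=u'(1+a)$ with $u'\in\Delta\cap U$ and $a\in\mathfrak g_2$. By (3.1),
$$[1+a,\lambda(t)]=1+(1-t^2)a\in\Delta .$$
Taking $t^2\ne1$ gives $a\in\mathfrak d$, so $u\in\Delta$. In particular, $\Delta\cap U$ is dense in $U$.

Choose elements $1+a_i+b_i\in\Delta\cap U$, with $b_i\in\mathfrak e_2$, such that $a_1,\dots,a_r$ is a basis of $\mathfrak g_1$. Then $u_i(t)=1+ta_i+t^2b_i$ lies in $\Delta\cap U$ for all $t\in k$. Every element of $\Delta\cap U$ has the form
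$$u_1(t_1)\cdots u_r(t_r)(1+a),\qquad a\in\mathfrak d.$$
Density gives $\dim U\le r+\dim_k\operatorname{span}\mathfrak d$. So $\mathfrak d$ spans $\mathfrak g_2$.

(3) We have seen that $u\in\Delta$ whenever $\gamma=uzv\in\Delta\cap\mathcal B$. Interchanging $X$ and $Y$ and considering $\gamma^{-1}$, we get $v\in\Delta$, and hence $z\in\Delta$. So $\gamma$ normalizes $\langle\Delta\cap U,\Delta\cap U^-\rangle$. By density, every element of $\Delta$ is a product of two elements of $\Delta\cap\mathcal B$.

(4) The set $\mathfrak d_0=\{a\in\mathfrak g_2:ka\subseteq\mathfrak d\}$ is a $k$-subspace. By (3.1) and density, $X({}^xY)X\in\mathfrak d_0\otimes\bar k$ for all $x\in G(\bar k)$.

Let $\mathfrak s$ be the $\bar k$-span of the $G'(\bar k)$-conjugates of $Y$. Choose a maximal torus of $G'_{\bar k}$ containing $\lambda$. Then $Y\in\mathfrak g'_{-2}$ is a non-zero sum of root vectors, and each of them lies in $\mathfrak s$. The Galois group permutes the simple factors of $G'$ transitively and fixes $Y$. So every factor contributes a root vector to $\mathfrak s$. In each factor the Weyl group is transitive on the roots. Hence $\mathfrak s$ contains all root vectors, and in particular $\mathfrak g'_{-2}$.

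Therefore $X\mathfrak g'_{-2}X\subseteq\mathfrak d_0$. The element $w$ of Lemma 2.2 lies in $G'(k)$, so $X\mathfrak g'_{-2}X={}^w\mathfrak g'_{-2}=\mathfrak g'_2$. ∎

**Proof of Theorem C.** We first produce an opposite pair. Note that if $X^2=Y^2=0$ and $XY$ is nilpotent, then all long words in $X,Y$ vanish. In that case $\langle1+kX,1+kY\rangle$ is unipotent.

Suppose that $X\cdot{}^\gamma X$ is nilpotent for all $\gamma\in\Delta$. Let $\mathcal O$ be the closure of the $G(\bar k)$-orbit of $[X]$ in $\mathbb P(\operatorname{End}M_{\bar k})$. By density, all $[X_1],[X_2]\in\mathcal O$ satisfy the following closed conditions:
$$X_1^2=0,\qquad 1+\bar kX_1\subset G,\qquad X_1X_2\text{ is nilpotent}.$$
A maximal torus fixes some $[X_1]\in\mathcal O$. It then normalizes the one-dimensional unipotent group $1+\bar kX_1$, which is therefore a root group. The opposite root group is conjugate to it, so it equals $1+\bar kX_2$ with $[X_2]\in\mathcal O$. These two root groups then generate a unipotent group, which is absurd.

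So there is a $\Delta$-conjugate $Y$ of $X$ such that $XY$ is not nilpotent. The operator $Q=(X+Y)^2$ commutes with $X$ and $Y$, and $Q^rX=(XY)^rX$. Write $M=M'\oplus M''$ with $Q$ invertible on $M'$ and nilpotent on $M''$. Then $M'\ne0$. The restrictions $X',Y'$ to $M'$ are opposite, because $X'+Y'$ is invertible.

Let $D=\langle1+kX,1+kY\rangle$. Its image in $\mathrm{GL}(M'')$ is unipotent, hence solvable. Its image $D_1$ in $\mathrm{GL}(M')$ is perfect: by Lemma 2.2 it contains $\lambda_{X',Y'}(t)$, and for $t^2\neq1$ each generator is a commutator with this element. So a term of the derived series of $D$ equals $D_1\times1$. Extending $X',Y'$ by zero on $M''$, we obtain an opposite pair with $1+kX'\subset\Delta$ and $1+kY'\subset\Delta$.

Apply Proposition 3.1 to this pair. We get $\mathfrak d=\mathfrak g_2$, from (2) if $k_0=k$ and from (4) otherwise. By (1), $U(k)\subset\Delta$. Conjugating by $w$ gives $U^-(k)\subset\Delta$. Now (F1) completes the proof. ∎

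## 4. Algebraic overgroups

Fix a basis $e_1,\dots,e_n$ of $V$. For $a\ne b$, the transvection $e_b\mapsto e_b+te_a$ acts on $W$ as $1+t\rho_{ab}$.

We first check that $q$, when defined, is invariant. Every basis vector occurring in $\rho_{ab}x$ involves $e_a$, so $q(\rho_{ab}x)=0$. The form $\mathrm{Pf}(x,\rho_{ab}y)$ is skew-symmetric. It vanishes on each pair $(e_S,e_S)$ because $\ell\ge2$, so it is alternating. Hence $q(x+t\rho_{ab}x)=q(x)$.

The next proposition is a special case of the results of Dynkin and Seitz. We include a direct proof that covers characteristic two.

**Proposition 4.1.** *Over an algebraically closed field, every connected closed subgroup $L$ with $L_0\le L\le\mathrm{SL}(W)$ belongs to $\mathcal L$.*

*Proof.* The group $L$ is irreducible, hence semisimple. The diagonal torus $T_0$ of $L_0$ has distinct weights on $W$. So $T=C_L(T_0)$ is a maximal torus of $L$, and it acts on each $e_S$ by a character $\chi_S$. The number $r(L)$ of roots is the dimension of the off-diagonal part of $\mathfrak l=\operatorname{Lie}L$.

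A generic cocharacter of $T_0$ defines two opposite maximal unipotent subgroups of $L$. They have dimension $r(L)/2$ and generate $L$. So for any two groups as in the proposition,
$$L\le L'\ \text{ and }\ r(L)\ge r(L')\quad\Longrightarrow\quad L=L'.\tag{4.1}$$

Let $m_{S,S'}$ be the matrix unit sending $e_{S'}$ to $e_S$. Its $T_0$-weight determines, and is determined by, the disjoint sets $A=S\setminus S'$ and $B=S'\setminus S$. Call $|A|$ the *level* of this weight, and the *distance* between $S$ and $S'$. Let $j$ be the largest level occurring in $\mathfrak l$. By symmetry under the Weyl group $S_n$, all weights of level $j$ occur.

Let $|A|=|B|=j$, and let $V'$ be spanned by the $e_i$ with $i\notin A\cup B$. An element of $\mathfrak l$ of weight $(A,B)$ has the form
$$e_B\wedge x\mapsto e_A\wedge\zeta x\qquad(x\in\Lambda^{\ell-j}V'),$$
and kills the remaining basis vectors. Its bracket with $\rho_{ab}$, for distinct $a,b\notin A\cup B$, has level $j+1$ and so vanishes. By Schur's lemma $\zeta$ is scalar. This weight space is therefore spanned by the operator $X_{A,B}$ with $\zeta=1$.

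*Case 1: $j=1$.* Then $r(L)=r(L_0)$, so $L=L_0$.

*Case 2: $j=\ell<n/2$.* Then $m_{S,S'}\in\mathfrak l$ whenever $S\cap S'=\emptyset$. The disjointness graph is connected, because two sets at distance one have a common neighbour. Taking brackets gives all $m_{S,S'}$ with $S\ne S'$. So $L=\mathrm{SL}(W)$.

*Case 3: $2\le j<\ell$ and $j\le n-\ell-2$.* We derive a contradiction. The element $y=[X_{A,B},X_{B,A}]\in\mathfrak l$ is diagonal. Its entry $y_S$ is $1$ if $S\cap(A\cup B)=A$, is $-1$ if $S\cap(A\cup B)=B$, and is $0$ otherwise.

Choose $a\in A$ and $b\notin A\cup B$. For $(\ell-1)$-sets $I$ avoiding $a$ and $b$, put
$$f(I)=y_{I\cup a}-y_{I\cup b}.$$
Every $X_{A',B'}$ of level $j$ is an eigenvector of $\operatorname{ad}y$. Hence $f(I)=f(I')$ if $I,I'$ are at distance $j$. Two sets $I,I'$ at distance one have a common neighbour at distance $j$: take $\ell-1-j$ elements of $I\cap I'$, and $j$ of the $n-\ell-2$ elements outside $I\cup I'\cup\{a,b\}$. So $f$ is constant.

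But $f(I)=1$ if $I\cap(A\cup B)=A\setminus a$, and $f(I)=0$ if $I$ contains some but not all elements of $B$. Both kinds of sets exist, a contradiction.

*Case 4: $n=2\ell$ and $j\ge\max(2,\ell-1)$.* This is the only remaining case. Call $(S,S')$ *admissible* if $S'\ne S,S^c$. For an admissible pair, write $S\to S'$ if
$$m_{S,S'}+c\,m_{S'^c,S^c}\in\mathfrak l\quad\text{for some }c\ne0.$$
This holds when $|S\cap S'|=1$. Indeed, write $S=A\cup a$ and $S'=B\cup a$, and let $b$ be the remaining index. Use $X_{A,B}$ if $j=\ell-1$, and $[\rho_{ba},m_{S,S^c}]$ if $j=\ell$.

Taking a bracket shows that $S\to S'\to S''$ implies $S\to S''$ whenever $(S,S'')$ is admissible. The graph defined by $|S\cap S'|=1$ is connected, again because sets at distance one have a common neighbour. It is finite and vertex-transitive, so it has no cut vertex. Following a simple path that starts at $S$ and avoids $S^c$, we get $S\to S'$ for all admissible pairs. Thus
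$$r(L)\ge N(N-2)/2=r(\mathrm{SO}_N).\tag{4.2}$$

Suppose that $\chi_S+\chi_{S^c}\ne\chi_{S'}+\chi_{S'^c}$ for some pair, which is then admissible. Decomposing under $T$ gives $m_{S,S'}\in\mathfrak l$. Bracketing with the element for $S'\to S''$ gives $m_{S,S''}\in\mathfrak l$ for all $S''\ne S,S',S'^c$. Repeating this with another $S'$ and using $S_n$, we obtain all off-diagonal matrix units. So $L=\mathrm{SL}(W)$.

Otherwise $\chi_S+\chi_{S^c}$ is independent of $S$, and it is zero because $\sum\chi_S=0$. The irreducible $L$-module $W$ is then self-dual. By Schur's lemma for $L_0$, the group $L$ preserves $\mathrm{Pf}$.

If $\mathrm{Pf}$ is not alternating, (4.1) and (4.2) give $L=\mathrm{SO}(W,q)$. If $\mathrm{Pf}$ is alternating and $j=\ell$, the $N$ elements $m_{S,S^c}$ give $r(L)\ge N^2/2$. Then $L=\mathrm{Sp}(W,\mathrm{Pf})$.

Finally, let $\mathrm{Pf}$ be alternating and $j=\ell-1$, so that $\ell\geq3$. Then $\mathfrak l$ contains all short root vectors of $\mathfrak{sp}_N$ and no long one. This forces characteristic two, and equality holds in (4.2). The quadratic forms with polar form $\mathrm{Pf}$ form an affine space of dimension $N$. So the connected stabilizer $L_1$ of $q$ in $L$ has dimension at least $N(N-2)/2-N>n^2$. Thus $L_1$ properly contains $L_0$, and (4.2) applies to $L_1$. By (4.1), $L=L_1=\mathrm{SO}(W,q)$. ∎

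**Proposition 4.2.** *The smooth connected closed $k$-subgroups $G$ of $R_{F/k}\mathrm{SL}(W)$ that contain $E$ are exactly the members of $\mathcal G$. All of them are almost $k$-simple.*

*Proof.* The two embeddings of $F$ in $\bar k$ give $W\otimes_k\bar k=W_1\oplus W_2$. The form $\Lambda^\ell h$ identifies $W_2$ with $W_1^*$. Using the contragredient in the second factor, identify $R_{F/k}\mathrm{SL}(W)$ over $\bar k$ with $\mathrm{SL}(W_1)\times\mathrm{SL}(W_1)$. Then $\mathrm{SU}(W,\Lambda^\ell h)$ is the diagonal, and the closure of $E$ is the diagonal copy of $L_0$.

Let $p_1,p_2$ be the two projections of $G$. An automorphism of $\bar k/k$ that is non-trivial on $F$ preserves $G$ and interchanges $W_1$ and $W_2$. So $p_1(G)$ and $p_2(G)$ have the same dimension. Distinct members of $\mathcal L$ have distinct dimensions. By Proposition 4.1, $p_1(G)=p_2(G)=L$ for some $L\in\mathcal L$.

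If $\dim G>\dim L$, then $G=L\times L$ because $L$ is almost simple. In particular, $R_{F/k}L$ corresponds to $L\times L$. Hence $L^u$ corresponds to the diagonal copy of $L$.

Now let $\dim G=\dim L$. Then $G$ is almost simple and both $p_i$ are isogenies onto $L$. Suppose that $dp_1$ kills a root space. Then it kills all root spaces of that length, and by Galois symmetry so does $dp_2$. This is impossible because $G$ is a closed subgroup of $L\times L$. The same argument applies to $dp_2$, so both isogenies are central.

The representations $p_1,p_2$ therefore differ by an automorphism of the simply connected cover of $G$. If $L=L_0$, then $G=H$ by dimension. Otherwise $L$ is $\mathrm{SL}_N$, $\mathrm{Sp}_N$, or $\mathrm{SO}_N$ with $N\ge20$. There are two possibilities.

- $p_2\cong p_1$. An intertwiner centralizes $L_0$, so it is scalar. Thus $G=L^u$.
- $L=\mathrm{SL}(W)$ and $p_2\cong p_1^*$, that is, $W_2\cong W_1$ as $G$-modules. Restricting to $H$ shows that $n=2\ell$. By Schur's lemma, the $H$-isomorphism $J:W_1\to W_2$ is a $G$-isomorphism. So $G$ centralizes $J$, and $G=\mathrm{SL}_K(W)$ by dimension.

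Conversely, these descriptions show that each member of $\mathcal G$ contains $E$ and is smooth, connected and almost $k$-simple. ∎

## 5. Proofs of the main results

Choose isotropic vectors $e,f\in V$ with $h(e,f)=-\overline{h(e,f)}\ne0$, and put $V_0=\{e,f\}^\perp$. Acting on the span of $e,f$ embeds $\mathrm{SL}_2(k)$ in $\mathrm{SU}(V,h)$. Regard $W$ as a $k$-space $M$. The two root groups of this $\mathrm{SL}_2(k)$ act on $M$ as $1+kX$ and $1+kY$, where $X,Y$ are opposite and
$$M_1=e\wedge\Lambda^{\ell-1}V_0,\quad M_0=\Lambda^\ell V_0\oplus(e\wedge f\wedge\Lambda^{\ell-2}V_0),\quad M_{-1}=f\wedge\Lambda^{\ell-1}V_0 .$$
We use the notation $\lambda,w,U,\pi,\mathfrak g_i$ of §§2–3 for this pair. Applying (F1) to the parabolic subgroups defined by $\lambda$ gives
$$G_1\le G_2\text{ in }\mathcal G\quad\Longrightarrow\quad G_1(k)^+\le G_2(k)^+.\tag{5.1}$$

**Proof of Theorem B.** The group $G$ is a smooth $k$-subgroup of $R_{F/k}\mathrm{SL}(W)$. It is generated by conjugates of $H$, so it is connected. By Proposition 4.2, $G\in\mathcal G$.

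The group $\Gamma$ normalizes $G$, hence also $G(k)^+$. Since $E\le G(k)^+$ by (5.1), we get $\Delta\le G(k)^+$. Outside the exceptional case, Theorem C gives the reverse inclusion.

Consider the exceptional case, and let $U'$ be the analogue of $U$ in $G'$. Choose $c\in F$ with $c\bar c=1$ and $c^\ell\ne1$. Let $z\in E$ be induced by the map that is $c^{\ell-1}$ on the span of $e,f$ and $c^{-1}$ on $V_0$. This map has determinant one because $n=2\ell$.

The element $z$ is trivial on $M_{\pm1}$, and it acts as $c^{-\ell}$ and $c^\ell$ on the two summands of $M_0$. So $z$ centralizes $\mathfrak e_2$, and $\operatorname{Ad}z-1$ is invertible on $\mathfrak e_1$.

Let $u\in U'(k)$. By Proposition 3.1(1), $u(1+a)\in\Delta$ for some $a\in\mathfrak g_2$. Hence
$$[z,u]=[z,u(1+a)]\in\Delta\cap U',\qquad \pi([z,u])=(\operatorname{Ad}z-1)\pi(u).$$
Proposition 3.1(1), applied to $G'(k)$, gives $\pi(U'(k))=\mathfrak g_1'$. So $\pi(\Delta\cap U')=\mathfrak g_1'$. By Proposition 3.1(4), also $1+\mathfrak g_2'\subset\Delta$. Therefore $U'(k)\subset\Delta$. Conjugating by $w$ and using (F1), we get $G'(k)^+\le\Delta$.

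Let $C=R_{F/k}\mathbb G_m$ be the group of scalars. The group $\Gamma$ preserves each simple factor of $G_{\bar k}$, and symplectic groups have no outer algebraic automorphisms. By Schur's lemma, $\tilde\Gamma=\Gamma F^\times$ is contained in the connected reductive group $GC$, and it is dense there. Put
$$\mathfrak d=\{a\in\mathfrak g_2:1+a\in\tilde\Gamma\}.$$
This is a $k^2$-space. The long roots of $G$ are twice weights of $M_{\bar k}$, so they pair evenly with $\lambda$. Hence $\mathfrak g_1=\mathfrak g'_1$ and $\tilde\Gamma\cap U=U'(k)(1+\mathfrak d)$.

Since $w\in G'(k)^+$, Proposition 3.1(3) shows that $\langle G'(k)^+,1+\mathfrak d\rangle$ is normal in $\tilde\Gamma$. It contains $E$, so it contains $\Delta$. Conversely, $\lambda(t)\in E$ and $\Delta\trianglelefteq\tilde\Gamma$. For $t\ne1$ this gives
$$1+\mathfrak d=[\lambda(t),1+\mathfrak d]\subseteq\Delta .$$
So $\Delta=\langle G'(k)^+,1+\mathfrak d\rangle$. ∎

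**Proof of Theorem A.** (1) We have $H\le G_0$. Comparing dimensions, equality holds exactly when $\ell=2$. Now use (5.1) and the density statement in (F1).

(2) Let $\Gamma$ be such a group and $\Gamma_0\trianglelefteq\Gamma$ its subgroup of $K$-linear elements. Apply Theorem B to $\Gamma_0$. The resulting group $G$ centralizes $J$, so it is $\mathrm{SL}_K(W)$ or some $L^u$. If $G\ne H$, then $G\ge G_0$, and $G'=G_0$ in the exceptional case. So $\Gamma\supseteq\Omega$ by (5.1).

If $G=H$, then $E\trianglelefteq\Gamma_0$. Let $\gamma\in\Gamma$. Then ${}^\gamma E\trianglelefteq\Gamma_0$, so $[E,{}^\gamma E]\le E\cap{}^\gamma E\trianglelefteq E$. Suppose this intersection is central in $E$. Since $E$ is perfect, ${}^\gamma E$ then centralizes $E$. By Schur's lemma it consists of scalars, which is absurd. By (F2), $E\le{}^\gamma E$. This holds for every $\gamma\in\Gamma$, so $E\trianglelefteq\Gamma$.

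(3) The group $L_0$ is the Zariski closure of $E$ over $F$, and $H$ is the centralizer of $J$ in $R_{F/k}L_0$. So a $K$-linear map normalizes $E=H(k)^+$ if and only if it normalizes $L_0$.

The normalizer of $L_0$ is the stabilizer of the cone of decomposable vectors, in which the $F$-points are dense. We recall the reason for this classical fact. The lines in the cone are those fixed by Borel subgroups of $L_0$, so the normalizer preserves the cone. Conversely, no larger member of $\mathcal L$ preserves the cone. So $L_0$ is the identity component of its stabilizer in $\mathrm{SL}(W)$, by Proposition 4.1.

Now let $\Gamma=\langle E,{}^\gamma E\rangle$. Its Zariski closure is connected, hence almost $k$-simple by Proposition 4.2. If $E\trianglelefteq\Gamma$, this closure must be $H$. Then ${}^\gamma H=H$, and $\gamma$ normalizes $E$. Otherwise $\Gamma\supseteq\Omega$ by (2). If $\gamma\in G_0(k)$, then also $\Gamma\le\Omega$, because $\Omega\trianglelefteq G_0(k)$.

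(4) By (1) and (F2), $E$ is not normal in $\Omega$. By (2), every proper subgroup of $\Omega$ containing $E$ lies in $N_\Omega(E)$. By (3), this normalizer is the stated stabilizer. ∎

**Proof of Corollary D.** Let $\Delta$ be the normal closure of $\Lambda^\ell(\mathrm{SL}_n(k))$ in the given group. Its Zariski closure $L$ is connected. By Proposition 4.1, $L$ is the image of $\mathrm{SL}_n$ or is $\mathrm{SL}_N$. Both groups are simply laced, and $\Delta$ contains $1+k\rho_{12}$. As in the proof of Theorem B, Theorem C gives $\Delta=L(k)^+$. This group is $\Lambda^\ell(\mathrm{SL}_n(k))$ or $\mathrm{SL}_N(k)$. ∎

## 6. Isotropy is necessary

Take $k=\mathbb R((t))$, $F=\mathbb C((t))$, and the anisotropic form $h=\sum\bar x_iy_i$ in dimension $2\ell\ge6$. The groups $H<G_0$ are defined over $\mathbb R$, and all elements of $G_0(k)$ have entries in $\mathbb C[[t]]$.

Let $\mathfrak m$ be an $H(\mathbb R)$-invariant complement of $\operatorname{Lie}H(\mathbb R)$ in $\operatorname{Lie}G_0(\mathbb R)$, and let $0\ne\xi\in\mathfrak m$. For $r\ge1$ put
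$$\gamma_r=\exp(t^r\xi),\qquad \Gamma_r=\langle E,{}^{\gamma_r}E\rangle.$$
Then $\Gamma_r$ and $E$ have the same image modulo $t^r$. By Schur's lemma there is a constant matrix $x\in E$ with ${}^x\xi\ne\xi$. The element $[\gamma_r,x]\in\Gamma_r$ satisfies
$$[\gamma_r,x]\equiv1+t^r(\xi-{}^x\xi)\pmod{t^{r+1}}.$$
Since $0\ne\xi-{}^x\xi\in\mathfrak m$, the images of $\Gamma_r$ and $E$ modulo $t^{r+1}$ differ.

The groups $\Gamma_r$ are therefore pairwise distinct. So no single group can play the role of $\Omega$ in Theorem A(3) for this form.

Finite ground fields, and the symmetric bilinear forms also considered in [KS], are not treated here.
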